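\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{Optimal Certified Randomness from Untrusted Light of Arbitrary Waveform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light from an untrusted source yields secure random numbers when it is split against the vacuum and detected. Existing proofs for this scheme assume memoryless detectors that give every photon of a round the same weight. We prove composable security for arbitrary multimode light and arbitrary linear detector responses, so the adversary may shape the light in time. The certified length is the smallest value of $\frac12\log_2\det(2\pi e\Sigma)$ over the photon arrival patterns compatible with the test, less explicit corrections, where $\Sigma$ is the covariance of the partition noise. A converse shows that this is optimal for bright light and fine digitisation. In the model of earlier work, the rate doubles from $\frac12\log_2N+O(1)$ to $\log_2N+O(1)$ bits per round of $N$ photons, with the same optics. For single-pole and band-limited detectors we find a sharp design rule: a threshold test can certify the full entropy rate of a steady laser once the certification detector has twice the bandwidth of the generation detector, and cannot below that value.
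\end{abstract}

\maketitle

\section{Introduction}
A photon that meets a beam splitter leaves by one port or the other, and nobody can know which in advance. A quantum random number generator (QRNG) turns such events into bits. Its security proof must say how many of these bits are unknown to an eavesdropper, Eve, and which parts of the apparatus have to be trusted for that number to hold \cite{herrero}.

Generators based on Bell tests need the least trust but are slow \cite{pironio}. Source-independent generators trust only the measurement \cite{cao}, although their fast continuous-variable versions count a local oscillator as part of it \cite{marangon,avesani,zhou}. Drahi \emph{et al.} \cite{drahi} gave a fast source-device-independent (SDI) protocol with no trusted laser. A tap detector checks the intensity of the incoming beam, and the remainder is split against the vacuum for a difference measurement. Qiu \emph{et al.} \cite{qiu} extended the proof to unbalanced beam splitters. To our knowledge these are the strongest results for this architecture. Both certify $\frac12\log_2N+O(1)$ bits from a round of $N$ photons.

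Two questions remain. The first is how much randomness the device really contains. The second concerns time. A photodiode's output depends on when each photon arrived and persists into later samples, whereas both proofs use one conversion factor per round. Drahi \emph{et al.} point out that temporal modulation could open loopholes. They argue that a narrow spectral filter closes them, and leave the unfiltered case open (Appendix B of Ref.~\cite{drahi}). Waveform attacks are known in quantum key distribution \cite{jouguet,juarez}. The QRNG proofs that do treat detector memory assume a stationary optical carrier \cite{gehring,bruynsteen,nikolic}, which an SDI protocol cannot do.

In this paper we answer both questions. We give a finite-size, composable proof for any state of light and any linear response, with no spectral filter (Theorem~\ref{thm:main}), together with a converse (Theorem~\ref{thm:ext}). For memoryless detectors the resulting rate is twice that of Refs.~\cite{drahi,qiu} at leading order, and no protocol using the same data does better. For detectors with memory we determine how fast the tap must be for Eve's control of the waveform to cost nothing (Theorems~\ref{thm:rc} and~\ref{thm:band}). The work is theoretical, and we report no experiment.

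\section{Generating randomness from untrusted waveforms}
Let $X$ be the record of a block of $m$ samples. We use the following operator form of the security definition of Ref.~\cite{drahi}.

\begin{Definition}\label{def:gen}
A protocol with a test $\cP$ is an $(m,\kappa,\epsilon_{\rm fail},\epsilon_c)$-certified generator if it has two properties.
\begin{itemize}
\item \textbf{Security:} For every attack, the subnormalised state of $XE$ on passing $\cP$ is a sum $\hat\rho'+\hat\rho''$ of positive classical-quantum operators, with $\tr\hat\rho''\le\epsilon_{\rm fail}$ and $\hat\rho'\le2^{-\kappa}\,\I_X\otimes\hat\sigma_E$ for some state $\hat\sigma_E$.
\item \textbf{Completeness:} Some honest source fails $\cP$ with probability at most $\epsilon_c$.
\end{itemize}
\end{Definition}

The optics are those of Refs.~\cite{drahi,qiu}. A beam splitter of reflectivity $r_1$ sends light to the tap detector C. A second one, of reflectivity $r_0$, divides the rest between detectors A and B. These components and the vacuum at the two unused ports are trusted. A single photon reaches the three detectors with probabilities
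\begin{equation}
p_A=(1-r_1)r_0,\qquad p_B=(1-r_1)(1-r_0),\qquad p_C=r_1,
\end{equation}
where $0<r_0,r_1<1$. Losses can be moved to the input and handed to Eve, in which case the $p_d$ are probabilities conditioned on detection.

We cut time into bins of duration $\delta_t$, which may be arbitrarily short. A mode label $s$ denotes a bin together with any other degree of freedom, and the $p_d$ are the same for all modes. An \emph{arrival pattern} is a list $n=(n_s)$ of input photon numbers with finite sum. We write $n(f)=\sum_sn_sf(s)$.

Eve may prepare any state of all the modes and keep its purification. Photodetection is diagonal in photon number, so at most she learns $n$. Given $n$, the photons choose their detectors independently (Appendix~\ref{app:red}). Her remaining power lies in the choice of $n$. For example, she can send photons at instants when the tap responds strongly and the difference detector weakly.

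\section{Certifying randomness with finite-bandwidth devices}
We measure each voltage in units of the effective bin width $\delta V$ of its analogue-to-digital converter (ADC). A photon in mode $s$ absorbed at detector $d$ adds a calibrated vector $v_{s,d}\in\mathbb R^m$ to the samples that will be hashed. These samples may come from the difference channel, the tap, or both. In linear operation the analogue signal and the record are
\begin{equation}\label{eq:Y}
Y=\sum_{\text{photons }j}v_{s_j,d_j}+\lambda,\qquad X=\lfloor Y\rfloor .
\end{equation}
The electronic noise $\lambda$ is fixed before the photons are routed and is otherwise arbitrary. Eve knows it in advance, and on the difference channel she may even choose it. The detectors are reset between blocks.

Let $\Sigma_s$ be the covariance matrix of $v_{s,d}$ when $d$ is drawn with probability $p_d$, and define
\begin{equation}
\Sigma(n)=\sum_sn_s\Sigma_s,\qquad
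\Gamma(n)=\tfrac12\log_2\det\big(2\pi e\,\Sigma(n)\big),\qquad
\beta=\sup_{s,d,d'}\|v_{s,d}-v_{s,d'}\|_1 .
\end{equation}
Thus $\beta$ is the total number of ADC bins by which rerouting one photon can move the signal.

The test uses $M$ samples of the tap. Their noiseless values are $G_i=\sum_{j:\,d_j=C}g_i(s_j)$, with responses normalised so that $0\le g_i\le1$. Each sample is compared with a window $[c_i^-,c_i^+]$, where $c_i^+>0$. We assume that, outside a noise event of total probability $\epsilon_\lambda$,
\begin{equation}\label{eq:test}
G_i\in[c_i^-+w,\,c_i^+-w]\ \Longrightarrow\ \text{sample $i$ is accepted}\ \Longrightarrow\ G_i\in[c_i^-,c_i^+].
\end{equation}
The margin $w$ covers the noise and resolution of the tap. The clipped, noisy photodiode of Ref.~\cite{drahi} satisfies Eq.~(\ref{eq:test}) when the window lies strictly inside its linear range. The test $\cP$ is passed if all $M$ samples are accepted and no hashed sample falls in an end bin of its ADC.

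Fix $0<\epsilon<1$, and put $\Lambda_C=\ln(2M/\epsilon)$ and $\Delta_i=(2c_i^+\Lambda_C)^{1/2}+2\Lambda_C$. We need an outer and an inner set of patterns,
\begin{align}
\cN_+&=\{n:\ c_i^--\Delta_i\le r_1n(g_i)\le c_i^++\Delta_i\ \text{ for all }i\},\\
\cN_-&=\{n:\ c_i^-+w+\Delta_i\le r_1n(g_i)\le c_i^+-w-\Delta_i\ \text{ for all }i\}.
\end{align}
The tap almost always rejects patterns outside $\cN_+$ and accepts those in $\cN_-$.

Finally, we assume nothing about the record if A or B leaves its linear range. Let $\epsilon_{\rm sat}$ be the largest probability of this over $n\in\cN_+$. As in Ref.~\cite{drahi}, the upper thresholds $c_i^+$ are chosen to make it negligible. Our main result is the following.

\begin{Theorem}\label{thm:main}
Consider a device made of
\begin{itemize}
\item two trusted vacuum inputs and two beam splitters of any reflectivities $r_0$ and $r_1$,
\item three photodiodes with arbitrary linear responses, as in Eq.~(\ref{eq:Y}),
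\item the test $\cP$ described above.
\end{itemize}
Suppose that $\Sigma(n)\succeq\sigma^2\I$ on $\cN_+$ with $\sigma\ge2$, that $m\ge\ln(1/\epsilon)$, and that
\begin{equation}\label{eq:a}
a:=\frac{3\beta}{\sigma}\sqrt{\ln(2m/\epsilon)}\le\frac13 .
\end{equation}
Then, with no assumption on the light, the device is an $(m,\kappa,\epsilon_{\rm fail},\epsilon_c)$-certified generator with
\begin{align}
\kappa&=\inf_{n\in\cN_+}\Gamma(n)-\frac{m\big[\chi(\beta)+\sigma^{-1}+2a\big]+\sqrt{m\ln(1/\epsilon)}}{\ln2},\label{eq:kappa}\\
\epsilon_{\rm fail}&=3\epsilon+\epsilon_\lambda+\epsilon_{\rm sat},
\end{align}
where
\begin{equation}
\chi(\beta)=\inf_{0<u<\pi}\ln\frac{u+\pi\beta}{\sin u}
\end{equation}
is $O(\beta^{2/3})$ for small $\beta$. A coherent input whose mean pattern obeys the inequalities defining $\cN_-$ gives $\epsilon_c\le\epsilon+\epsilon_\lambda+\epsilon_{\rm end}$, where $\epsilon_{\rm end}$ is its probability of reaching an end bin.
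\end{Theorem}

\noindent{\it Proof sketch:}
The full proof is in Appendices~\ref{app:red}--\ref{app:main}. It suffices to treat a fixed pattern in $\cN_+$. The samples are then correlated and non-stationary, so their entropies cannot simply be added. The photons are independent, however, and we work with the whole block at once.

No single photon moves $Y$ far, so the characteristic function of $Y$ is bounded by a Gaussian on a large cube of frequencies. Replacing an ADC cell by a band-limited majorant bounds its probability by $e^{m\chi}\det(2\pi\Sigma)^{-1/2}$. This controls the most likely cell. A typical record lies far from the mean, where cells are less likely by a further factor close to $e^{-m/2}$. We obtain that factor by applying the same bound to an exponentially tilted distribution.

The ingredients are Esseen's Fourier method \cite{esseen}, Selberg's majorant \cite{vaaler} and Cram\'er's change of measure \cite{cramer}. No step assumes that $Y$ is Gaussian.

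\section{Extracting the optimal number of random bits}
An $l$-bit string $S$ is computed from $X$ and an independent public seed, which we include in $E$. We use the standard composable criterion \cite{portmann}.

\begin{Definition}
The output is $\epsilon_l$-secure if $p_{\rm pass}\,\frac12\|\hat\rho_{SE}-\hat\tau_S\otimes\hat\rho_E\|_1\le\epsilon_l$ for every attack. Here the states are conditioned on passing and $\hat\tau_S$ is uniform.
\end{Definition}

For $\sigma>0$, let $\Gamma_\sigma(n)$ be $\Gamma(n)$ with every eigenvalue of $\Sigma(n)$ below $\sigma^2$ raised to $\sigma^2$. It equals $\Gamma(n)$ when $\Sigma(n)\succeq\sigma^2\I$.

\begin{Theorem}\label{thm:ext}
(a) Under the hypotheses of Theorem~\ref{thm:main}, two-universal hashing of $X$ to $l$ bits is $\epsilon_l$-secure with $\epsilon_l=\epsilon_{\rm fail}+\frac12\,2^{(l-\kappa)/2}$.

(b) Consider any $\frac14$-secure protocol that computes $l$ bits from $X$ and a public seed, with any acceptance rule. Let Eve send a Fock state $|n\rangle$ with $n$ drawn from some distribution, and let $\mathcal M$ be a set of patterns. Suppose that, with probability at least $\frac34$, the protocol accepts, $n\in\mathcal M$ and the photodiodes stay linear. Then for every $\sigma\ge\beta$,
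\begin{equation}\label{eq:conv}
l\le\sup_{n\in\mathcal M}\Gamma_\sigma(n)+\frac{m/\sigma+2\sqrt m}{\ln2}+2 .
\end{equation}
\end{Theorem}

Part (a) is the usual leftover hashing step \cite{tomamichel}. Part (b) shows that the determinant in Eq.~(\ref{eq:kappa}) is the right quantity. Let $l^*$ be the longest output that any extractor can produce after the test $\cP$, with security $\epsilon_{\rm fail}+\epsilon$. Eve can send any fixed pattern in $\cN_-$. If the detector ranges are ample and the corrections above are $o(m)$, it follows that
\begin{equation}\label{eq:sandwich}
\inf_{\cN_+}\Gamma-o(m)\le l^*\le\inf_{\cN_-}\Gamma+o(m).
\end{equation}

\section{Rates for specific detectors}\label{sec:rates}
We now measure time in units of the sampling period. The honest source is a steady laser with $N$ photons per unit time and mean pattern $\bar n$. The windows are $c_i^\pm=r_1\bar n(g_i)\pm\eta N$. The shapes of the responses are fixed, and $\alpha$ is the scale of the single-photon response in ADC bins.

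By the \emph{bright limit} we mean
\begin{equation}
m,N\to\infty,\quad \alpha\to0,\quad \alpha^2N\to\infty,\quad \ln(m/\epsilon)=o(\min\{m,N\}),\quad w=o(N),
\end{equation}
with $M=O(m)$, and with $\eta$ and $\delta_t$ tending to zero sufficiently slowly. An ADC bin is then large compared with one photon and small compared with the shot noise. We also let $\epsilon,\epsilon_\lambda\to0$, and take the detector ranges large enough that saturation and end bins have vanishing probability on $\cN_+$ under the calibrated noise. Whenever $\sigma^2$ is of order $\alpha^2N$, the corrections in Theorems~\ref{thm:main} and~\ref{thm:ext} are $o(m)$.

We call a rate \emph{optimal} if no $\frac14$-secure protocol that extracts from $X$ and accepts the laser with probability at least $\frac45$ exceeds it by more than $o(1)$, whatever test it applies. The results of this section are proved in Appendix~\ref{app:rates}.

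\subsection{Memoryless detectors}
In the model of Refs.~\cite{drahi,qiu}, a photon affects only its own round and $g_i$ is the indicator of round $i$. Those protocols hash only the difference signal. Yet even when Eve knows how many photons entered, she does not know how many went to the tap. We therefore keep the tap readings private and hash them too. With $M$ rounds we have $m=2M$, and a photon adds $(\alpha_D,0)$, $(-\alpha_D,0)$ or $(0,\alpha_C)$ to the two samples of its round.

\begin{Corollary}\label{cor:flat}
If every pattern in $\cN_+$ has at least $N^-$ photons per round, then
\begin{equation}
\inf_{\cN_+}\Gamma\ge M\,R(N^-),\qquad R(N):=\log_2\!\big(4\pi e\,\alpha_C\alpha_D\sqrt{p_Ap_Bp_C}\,N\big).
\end{equation}
In the bright limit with $\alpha_C/\alpha_D$ fixed, $l^*/M=R(N)+o(1)$, and this rate is optimal. If $\alpha_C$ and $\alpha_D$ are instead held fixed, $l^*/M=\log_2N+O(1)$.
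\end{Corollary}

Here $X$ contains everything the device records, so $R(N)$ is the capacity of the device. At fixed resolution it is twice the earlier rate to leading order. Even if only the difference is hashed, the factor $e$ in $\Gamma$ gains $\frac12\log_2e\approx0.72$ bits per sample over the min-entropy in the bright limit.

The gain survives at finite size. Take $r_0=\frac12$, $r_1=0.1$, $\alpha_D=1/200$ and $(1-r_1)N^-=1.024\times10^7$. The difference signal then has a standard deviation of $16$ bins and a min-entropy of about $5.33$ bits, close to the $5.32$ bits certified in Ref.~\cite{drahi}. Let $M=10^6$ and $\epsilon=10^{-20}$, and use $\chi(0.01)<0.102$, which follows from $u=0.45$. Equation~(\ref{eq:kappa}) gives more than $5.75$ bits per round from the difference alone. If the tap is digitised equally finely, $\alpha_C=1/200$, it gives more than $9.28$ bits per round.

\subsection{Smooth responses with a gated tap}
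From now on we hash only the difference channel, sampled at times $k=1,\dots,m$, and identify $s$ with the arrival time. For an impulse response $\alpha h$ we have $v_{s,A}=-v_{s,B}=\alpha\,(h(k-s))_k$ and $v_{s,C}=0$. Hence
\begin{equation}\label{eq:sq}
t^T\Sigma(n)\,t=\nu\alpha^2\,n(u_t^2),\qquad u_t(s)=\sum_kt_k\,h(k-s),
\end{equation}
where $\nu=p_A+p_B-(p_A-p_B)^2$. With $\hat h(f)=\int h(t)e^{-2\pi\ii ft}dt$, define
\begin{equation}
\cS_h(x)=\sum_{j\in\mathbb Z}|\hat h(x+j)|^2,\qquad
R_0(N)=\frac12\int_0^1\log_2\!\big(2\pi e\,\nu\alpha^2N\,\cS_h(x)\big)\,dx .
\end{equation}
We assume $\min\cS_h>0$. For $r_0=\frac12$, $R_0$ is the Gaussian entropy rate of the entire shot noise of a trusted laser. A fast tap brings untrusted light arbitrarily close to this benchmark.

\begin{Corollary}\label{cor:gate}
Let $h$ be absolutely continuous and compactly supported with $h'\in L^2$, and put $\Omega^2=\sup\cS_{h'}/\cS_h$. Let the tap integrate over consecutive gates of length $\tau_C<1/(2\Omega)$ that cover the supports of all $h(k-\cdot)$. If every pattern in $\cN_+$ has at least $N^-\tau_C$ photons in each gate, then
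\begin{equation}
\inf_{\cN_+}\Gamma\ge m\Big[R_0(N^-)+\tfrac12\log_2(1-2\Omega\tau_C)\Big],
\end{equation}
and $\Sigma(n)\succeq(1-2\Omega\tau_C)\,\nu\alpha^2N^-(\min\cS_h)\,\I$ on $\cN_+$.
\end{Corollary}

With Theorem~\ref{thm:main}, this is an explicit finite-size bound for causal detectors with correlated samples.

\subsection{How fast the tap must be}
Equation~(\ref{eq:sq}) shows that the tap has to measure the \emph{squares} of the generation responses. Squaring doubles a decay rate, and it doubles a bandwidth. The next two theorems make this factor of two exact. The first treats the RC response discussed in Ref.~\cite{drahi}.

\begin{Theorem}\label{thm:rc}
Let $h(t)=e^{-\gamma_Dt}$ and $g(t)=e^{-\gamma_Ct}$ for $t\ge0$, both vanishing for $t<0$. Let the detectors start from rest at time $0$, and let $g_k(s)=g(k-s)$ for $k=1,\dots,m$. With $\psi(x)=(1-e^{-x})/x$, in the bright limit
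\begin{equation}\label{eq:rc}
\frac{l^*}{m}=R_0(N)-\frac12\log_2\frac{\psi(2\gamma_D)}{\psi(\gamma_C)\min\{1,e^{\gamma_C-2\gamma_D}\}}+o(1).
\end{equation}
The penalty is positive unless $\gamma_C=2\gamma_D$. In that case it vanishes and the rate is optimal.
\end{Theorem}

For identical detectors the penalty is $\frac12\log_2[(1+e^{\gamma_D})/2]$. If the sampling rate equals the 3\,dB bandwidth, so that $\gamma_D=2\pi$, Eve removes about four bits from every sample and still passes the test. The penalty for $\gamma_C>2\gamma_D$ arises because the tap is read only once per period.

Our last result treats band-limited responses. These have tails in both directions of time, so we specify the edges of the block. With $W=\sqrt m$, light is admitted only during $J=[1-W,\,m+W]$. The tap responses are $g_i(s)=g(i\tau_C-s)$, and every sample with $i\tau_C$ within distance $W$ of $J$ is tested.

\begin{Theorem}\label{thm:band}
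Let $h$ and $g$ be nonzero real Schwartz functions with $0\le g\le1$ and compactly supported spectra. Let $B_D$ and $B_C$ be the largest frequencies in the supports of $\hat h$ and $\hat g$. The following hold in the bright limit.
\begin{itemize}
\item[(i)] If $\hat g$ has no zero in $[-2B_D,2B_D]$ and $1/\tau_C\ge B_C+2B_D$, then $l^*/m=R_0(N)+o(1)$, and this rate is optimal.
\item[(ii)] If $B_C<2B_D$, there is a constant $c>0$ such that $l^*/m\le R_0(N)-c+o(1)$ for every $\tau_C$.
\item[(iii)] If $B_C<1$, then $l^*/m\le(B_C+o(1))R_0(N)$ for every $\tau_C$.
\end{itemize}
\end{Theorem}

Responses satisfying (i) exist for every $B_C>2B_D$. For instance, take $\hat g$ proportional to the convolution of an even, non-negative bump function with itself. The threshold $2B_D$ is therefore sharp. Part (iii) says that a tap whose bandwidth is below the sampling rate loses a fixed fraction of the entropy.

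\section{Discussion}
Table~\ref{tab} compares our results with the closest earlier work. Conditioning on the input photon number goes back at least to Ref.~\cite{frauchiger}, and the tap test and Fock-basis reduction used here are those of Ref.~\cite{drahi}. Partition noise among several detectors was studied in Ref.~\cite{multi}, and Ref.~\cite{nikolic} extracts randomness from the loss in front of a single photodiode. Our use of the tap as a source of entropy builds on these ideas. Spectral integrals similar to $R_0$ appear for trusted carriers in Refs.~\cite{gehring,bruynsteen,nikolic}. What is new is that such rates can be certified, and shown to be optimal, when Eve supplies the carrier and its waveform.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|}
\hline
Work & Optical carrier & Detector memory & $r_0$ & SDI bits per memoryless round\\
\hline
\cite{gehring,bruynsteen,nikolic} & trusted, stationary & included & -- & --\\
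\cite{drahi} & untrusted & excluded & $1/2$ & $\frac12\log_2N+O(1)$\\
\cite{qiu} & untrusted & excluded & any & $\frac12\log_2N+O(1)$\\
This work & untrusted & included & any & $\log_2N+O(1)$, optimal\\
\hline
\end{tabular}
\caption{Assumptions, and certified rates at fixed ADC resolution.\label{tab}}
\end{table}

The bandwidth rule is relevant to existing designs. The nominal ratio of tap bandwidth to generation bandwidth is about $3.1$ in Ref.~\cite{drahi} and $1.1$ in Ref.~\cite{qiu}. A conclusion about either apparatus would require its measured impulse responses, and our attacks lie outside the model in which those papers' theorems are stated.

The results have limits. The upper and lower bounds meet in the bright limit, and for coarse digitisation the earlier min-entropy bound can be the better one. Doubling the rate requires a tap channel that resolves its own shot noise. The necessity of the bandwidth rule is proved for threshold tests on the tap, and a test that also examined noise correlations might tolerate a slower detector. Finally, we trust the splitting ratios and the responses over the whole optical band that the device admits.

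\section{Conclusion}
We have shown that the randomness available from untrusted light is governed by one determinant, minimised over the arrival patterns that the tap cannot exclude. The bound is composable, holds at finite block length against general attacks, and is tight for bright light and fine digitisation. It doubles the known leading-order rate for memoryless detectors. For detectors with memory, it replaces an assumption about the waveform by a condition on the tap that can be checked by calibration.

\appendix

\section{Reduction to arrival patterns}\label{app:red}
We condition throughout on all electronic noise, denoted collectively by $\lambda$. Eve's input state may depend on it. The first lemma is the multimode form of the argument in Appendix A of Ref.~\cite{drahi}.

\begin{Lemma}\label{lem:red}
For any joint state $\hat\rho$ of the light and Eve, the photon counts and Eve's final state are reproduced as follows. Draw $n$ with probability $\tr\langle n|\hat\rho|n\rangle$, give Eve the state proportional to $\langle n|\hat\rho|n\rangle$, and send each photon independently to detector $d$ with probability $p_d$.
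\end{Lemma}

\begin{proof}
With vacuum at the other ports, the network is the isometry $\hat U$ defined by $\hat a_s^\dagger\mapsto\sum_d\sqrt{p_d}\,\hat a_{s,d}^\dagger$, up to irrelevant phases. A list of counts $k=(k_{s,d})$ can come only from the pattern $n_s=\sum_dk_{s,d}$. The multinomial theorem gives
\begin{equation}
\langle k|\hat U=\sqrt{P(k|n)}\,\langle n|,\qquad P(k|n)=\prod_sn_s!\prod_d\frac{p_d^{k_{s,d}}}{k_{s,d}!}.
\end{equation}
Eve's subnormalised state for outcome $k$ is therefore $P(k|n)\langle n|\hat\rho|n\rangle$.
\end{proof}

\begin{Lemma}\label{lem:tap}
Suppose that Eq.~(\ref{eq:test}) holds. The tap accepts a pattern outside $\cN_+$ with probability at most $\epsilon$. It rejects a pattern in $\cN_-$ with probability at most $\epsilon$, and likewise a coherent state whose mean pattern obeys the inequalities defining $\cN_-$.
\end{Lemma}

\begin{proof}
Let $\mu_i=\E G_i=r_1n(g_i)$. Since $0\le g_i\le1$, convexity gives $\E e^{zG_i}\le\exp[\mu_i(e^z-1)]$ for all real $z$, for fixed and for Poisson photon numbers. The Chernoff bounds are then
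\begin{equation}
\Pr[G_i\ge c]\le e^{-(c-\mu_i)^2/2c}\quad(c>\mu_i),\qquad
\Pr[G_i\le c]\le e^{-(\mu_i-c)^2/2\mu_i}\quad(c<\mu_i).
\end{equation}
By its definition, $\Delta_i^2\ge2\Lambda_C(c_i^++\Delta_i)$. If $n\notin\cN_+$, some $\mu_i$ is farther than $\Delta_i$ from its window, and $G_i$ lands in that window with probability at most $e^{-\Lambda_C}\le\epsilon$. In the other two cases, each of the $2M$ tails beyond $[c_i^-+w,c_i^+-w]$ has probability at most $e^{-\Lambda_C}=\epsilon/2M$.
\end{proof}

\section{Entropy of digitised partition noise}\label{app:ent}
Fix $n$ and $\lambda$. Then $Y=\lambda+\sum_jZ_j$, where the $Z_j$ are independent and any two values of the same $Z_j$ are at $\ell_1$ distance at most $\beta$. Let $\mu$ and $\Sigma$ be the mean and covariance of $Y$. A \emph{cell} is a cube $Q=x+[0,1)^m$ with $x\in\mathbb Z^m$, and $P(Q)=\Pr[Y\in Q]$.

\begin{Lemma}\label{lem:flat}
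Let $\Sigma\succeq\sigma^2\I$, with $\sigma$, $m$ and $a$ as in Theorem~\ref{thm:main}. Except with probability $3\epsilon$, $Y$ lies in a cell $Q$ with
\begin{equation}\label{eq:flat}
-\ln P(Q)\ge\tfrac12\ln\det(2\pi e\Sigma)-m\big[\chi(\beta)+\sigma^{-1}+2a\big]-\sqrt{m\ln(1/\epsilon)} .
\end{equation}
\end{Lemma}

\begin{proof}
Write $\Lambda_0=\ln(1/\epsilon)$ and $\Lambda=\ln(2m/\epsilon)$, so that $a^2\sigma^2/\beta^2=9\Lambda$. Let $\sinc u=(\sin u)/u$ and $\phi(t)=\E e^{\ii t\cdot Y}$.

\emph{Step 1: the characteristic function.}
Let $0<u<\pi$ and $\beta\|t\|_\infty\le2u$. For an independent copy $Z_j'$, the variable $D_j=t\cdot(Z_j-Z_j')$ satisfies $|D_j|\le2u$. Since $\sinc$ decreases on $[0,\pi]$,
\begin{equation}
|\E e^{\ii t\cdot Z_j}|^2=1-2\,\E\sin^2(D_j/2)\le1-\sinc^2(u)\,\mathrm{Var}(t\cdot Z_j).
\end{equation}
Multiplying over $j$ and using $1-x\le e^{-x}$ gives
\begin{equation}\label{eq:cf}
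|\phi(t)|\le\exp\big[-\tfrac12\sinc^2(u)\,t^T\Sigma t\big].
\end{equation}

\emph{Step 2: the most likely cell.}
Selberg's majorant \cite{vaaler} provides, for each $T>0$, a continuous integrable function $F\ge1_{[0,1]}$ with $\int F=1+2\pi/T$, whose transform $\int F(x)e^{-\ii tx}dx$ vanishes for $|t|\ge T$. This transform is bounded in modulus by $\int F$. Take $T=2u/\beta$. Fourier inversion and Eq.~(\ref{eq:cf}) give
\begin{equation}
P(Q)\le\E\prod_kF(Y_k-x_k)
\le\Big(\frac{1+\pi\beta/u}{2\pi}\Big)^m\int_{\mathbb R^m}e^{-\frac12\sinc^2(u)\,t^T\Sigma t}\,dt .
\end{equation}
Evaluating the integral and optimising over $u$,
\begin{equation}\label{eq:sup}
P(Q)\le e^{m\chi(\beta)}\det(2\pi\Sigma)^{-1/2}\qquad\text{for every cell }Q .
\end{equation}

\emph{Step 3: tilting.}
Let $\beta\|\theta\|_\infty\le a$, and let $P_\theta$ be the law obtained by weighting with $e^{\theta\cdot Y}$ and normalising. Under $P_\theta$ the $Z_j$ remain independent with the same supports, and the probabilities of each change by factors in $[e^{-a},e^a]$. A variance is the minimum over $c$ of $\E(\,\cdot\,-c)^2$, so the tilted covariance obeys
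\begin{equation}
e^{-a}\Sigma\preceq\Sigma_\theta\preceq e^a\Sigma .
\end{equation}
This holds along the whole segment from $0$ to $\theta$. Taylor's theorem therefore gives $\ln\E e^{\theta\cdot(Y-\mu)}\le\frac12e^a\,\theta^T\Sigma\theta$. Within a cell, $\theta\cdot y$ varies by at most $\|\theta\|_1$. Hence, for any $y\in Q$,
\begin{equation}
P(Q)\le\exp\big[\tfrac12e^a\,\theta^T\Sigma\theta-\theta\cdot(y-\mu)+\|\theta\|_1\big]\,P_\theta(Q).
\end{equation}
Choose $\theta=\theta(y):=\Sigma^{-1}(y-\mu)$ and put $q(y)=(y-\mu)^T\Sigma^{-1}(y-\mu)$. Then $\|\theta\|_1\le\sqrt{mq}/\sigma\le(m+q)/2\sigma$. Apply Eq.~(\ref{eq:sup}) to $P_\theta$. Whenever $\beta\|\theta(y)\|_\infty\le a$, we obtain
\begin{equation}\label{eq:tilt}
-\ln P(Q)\ge\tfrac12\ln\det(2\pi\Sigma)-m\Big[\chi(\beta)+\frac a2+\frac1{2\sigma}\Big]+b\,q(y),
\qquad b=1-\frac{e^a}2-\frac1{2\sigma}.
\end{equation}
The hypotheses $a\le\frac13$ and $\sigma\ge2$ ensure $0\le b\le\frac12$.

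\emph{Step 4: the tilt is usually small.}
Each $\theta_k(Y)$ is a sum of independent centred variables bounded by $\beta/\sigma^2$, with total variance $(\Sigma^{-1})_{kk}\le\sigma^{-2}$. Bernstein's inequality \cite{boucheron} and a union bound give
\begin{equation}
\Pr\big[\beta\|\theta(Y)\|_\infty>a\big]\le2m\exp\Big[-\frac{9\Lambda}{2(1+a/3)}\Big]\le\epsilon .
\end{equation}

\emph{Step 5: $q(Y)$ is rarely much below $m$.}
Put $z=2\sqrt{\Lambda_0/m}\le2$ and $c=\sinc^2(a/2)\ge1-a^2/12$. Let $\zeta$ be a standard Gaussian vector and $t=\sqrt z\,\Sigma^{-1/2}\zeta$. Then
\begin{equation}
\E e^{-zq(Y)/2}=\E_\zeta\E_Y\,e^{\ii t\cdot(Y-\mu)}\le\E_\zeta|\phi(t)| .
\end{equation}
Each $t_k$ is Gaussian with variance at most $z/\sigma^2$, so $\Pr[\beta\|t\|_\infty>a]\le2me^{-9\Lambda/2z}$. On the complementary event, Eq.~(\ref{eq:cf}) applies with $u=a/2$. Thus
\begin{equation}
\E e^{-zq(Y)/2}\le(1+cz)^{-m/2}+2me^{-9\Lambda/2z}.
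\end{equation}
Let $q_0=cm-2\sqrt{m\Lambda_0}$. By Markov's inequality, $\Pr[q(Y)\le q_0]$ is at most $e^{zq_0/2}$ times the right-hand side. Since $\ln(1+x)\ge x-x^2/2$, the first term contributes at most $\exp(-z\sqrt{m\Lambda_0}+mz^2/4)=\epsilon$. Since $zq_0/2\le zm/2=2\Lambda_0/z$, the second contributes at most $2me^{-5\Lambda/2z}\le\epsilon$.

\emph{Conclusion.}
Except with probability $3\epsilon$, Eq.~(\ref{eq:tilt}) holds at $y=Y$ with $q(Y)\ge q_0$. Moreover,
\begin{equation}
b\,q_0\ge\frac m2-m\Big[\frac{e^a-1}2+\frac1{2\sigma}+\frac{a^2}{24}\Big]-\sqrt{m\Lambda_0}.
\end{equation}
As $\frac a2+\frac{e^a-1}2+\frac{a^2}{24}\le2a$ for $a\le\frac13$, Eq.~(\ref{eq:flat}) follows.
\end{proof}

\section{Proof of the main theorems}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Security:} By Lemma~\ref{lem:red}, Eve's state depends only on $(n,\lambda)$. Call a run \emph{good} if the test is passed, the exceptional noise event does not occur, $n\in\cN_+$, the photodiodes stay linear, and the signal $Y$ of Eq.~(\ref{eq:Y}) lies in a cell of conditional probability at most $2^{-\kappa}$.

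The noise event has probability at most $\epsilon_\lambda$. Outside it, a pattern $n\notin\cN_+$ passes with probability at most $\epsilon$, by Lemma~\ref{lem:tap}. A pattern $n\in\cN_+$ gives a passing run that is not good with probability at most $\epsilon_{\rm sat}+3\epsilon$, by Lemma~\ref{lem:flat}. Passing runs that are not good therefore have total weight at most $\epsilon_{\rm fail}$, and they define $\hat\rho''$.

In a good run no end bin is used, so $X=\lfloor Y\rfloor$. Hence
\begin{equation}\label{eq:good}
P'(x):=\Pr[X=x,\ \text{good}\mid n,\lambda]\le2^{-\kappa}.
\end{equation}
This remains true when the test depends on the hashed samples, because restricting to an event can only lower probabilities. Averaging over $(n,\lambda)$ gives $\hat\rho'\le2^{-\kappa}\I_X\otimes\hat\sigma_E$, where $\hat\sigma_E$ is Eve's average state.

\textbf{Completeness:} Combine Lemma~\ref{lem:tap} with a union bound over the noise event and the end bins.
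\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
(a) Fix $(n,\lambda)$. Let $P'_f$ be the image of $P'$ under the hash function $f$, and let $p'$ be its total weight. Two-universality and Eq.~(\ref{eq:good}) give
\begin{equation}
\E_f\sum_{z\in\{0,1\}^l}\big(P'_f(z)-2^{-l}p'\big)^2\le\sum_xP'(x)^2\le2^{-\kappa}.
\end{equation}
By the Cauchy--Schwarz inequality, good runs contribute at most $\frac12\,2^{(l-\kappa)/2}$ to the trace distance. The other passing runs contribute at most their weight. Eve's state is fixed by $(n,\lambda)$, so the triangle inequality proves the claim.

(b) Eve keeps $n$ and $\lambda$. Let $\Sigma'$ be $\Sigma(n)$ with its small eigenvalues raised to $\sigma^2$. The vectors $U_j=\Sigma'^{-1/2}(Z_j-\E Z_j)$ are independent and centred, with $\|U_j\|_2\le\beta/\sigma\le1$. Their covariances $C_j$ satisfy $C:=\sum_jC_j\preceq\I$. The variable $q=\|\sum_jU_j\|_2^2$ has mean at most $m$ and variance
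\begin{equation}
\sum_j\mathrm{Var}\|U_j\|_2^2+4\sum_{j<j'}\tr(C_jC_{j'})\le\tr C+2\tr C^2\le3m .
\end{equation}
By Chebyshev's inequality, $Y$ lies in the ellipsoid $q\le m+4\sqrt m$ except with probability $\frac14$.

Let $\mathcal Q$ be the set of cells meeting this ellipsoid. A cell has diameter $\sqrt m$, so all of them lie in the ellipsoid $\sqrt q\le\sqrt m\,(1+2/\sqrt m+1/\sigma)$. A ball of radius $r\sqrt m$ in $\mathbb R^m$ has volume at most $(2\pi e)^{m/2}r^m$. Therefore
\begin{equation}
\log_2|\mathcal Q|\le\Gamma_\sigma(n)+\frac{2\sqrt m+m/\sigma}{\ln2}.
\end{equation}
Consider the event that the protocol accepts, $n\in\mathcal M$, and $S$ is the image of a cell in $\mathcal Q$. Its probability is at least $\frac34-\frac14$ for the real output, and at most $2^{-l}\sup_{\mathcal M}|\mathcal Q|$ for an ideal one. Security requires the latter number to be at least $\frac14$, which is Eq.~(\ref{eq:conv}).
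\end{proof}

\section{Derivation of the rates}\label{app:rates}
In the bright limit $w+\Delta_i=o(\eta N)$. Writing $D(n)=\max_i|n(g_i)-\bar n(g_i)|$, with the maximum over tested samples, we have
\begin{equation}\label{eq:DN}
n\in\cN_+\ \Longrightarrow\ D(n)=o(N),\qquad\qquad D(n)=o(\eta N)\ \Longrightarrow\ n\in\cN_- .
\end{equation}

One argument proves all the optimality claims. Suppose that $\Gamma(n)=\Gamma(\bar n)+o(m)$ uniformly on $\cN_+$, with $\sigma^2$ of order $\alpha^2N$. Let Eve draw the $n_s$ as independent Poisson variables with means $\bar n_s$. By Lemma~\ref{lem:red}, all records are then distributed exactly as for the laser. The laser passes $\cP$ with probability $1-o(1)$ and patterns outside $\cN_+$ pass with probability $o(1)$, so $n\in\cN_+$ with probability $1-o(1)$. Theorem~\ref{thm:ext}(b) with $\mathcal M=\cN_+$ now gives $l\le\Gamma(\bar n)+o(m)$ for every protocol that accepts the laser with probability at least $\frac45$.

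We also use the Toeplitz matrix $T_m$ defined by $t^TT_mt=\int u_t^2$, whose symbol is $\cS_h$. Its eigenvalues lie between $\min\cS_h$ and $\max\cS_h$. By Szeg\H{o}'s theorem \cite{szego}, $m^{-1}\ln\det T_m$ is at least $\int_0^1\ln\cS_h$ and converges to it.

\subsection{Memoryless detectors and gated taps}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
The matrix $\Sigma(n)$ is block diagonal. A round with $N_k$ photons has the block
\begin{equation}
N_k\begin{pmatrix}\alpha_D^2\big[p_A+p_B-(p_A-p_B)^2\big]&-\alpha_C\alpha_D\,p_C(p_A-p_B)\\-\alpha_C\alpha_D\,p_C(p_A-p_B)&\alpha_C^2\,p_C(1-p_C)\end{pmatrix},
\end{equation}
with determinant $4N_k^2\alpha_C^2\alpha_D^2\,p_Ap_Bp_C$. Hence $\Gamma(n)=\sum_kR(N_k)$. By Eq.~(\ref{eq:DN}), $N_k=N(1+o(1))$ on $\cN_+$, which gives the rate and its optimality. If $\alpha_C$ and $\alpha_D$ are fixed, $\chi(\beta)$ is constant and the other corrections still vanish.
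\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gate}]
Put $f=u_t^2$. On any gate $I$ we have $\inf_If\ge\tau_C^{-1}\int_If-\int_I|f'|$. Summing over gates gives
\begin{equation}
n(f)\ge N^-\Big(\int f-\tau_C\int|f'|\Big).
\end{equation}
Parseval's identity gives $\|u_t'\|_2\le\Omega\|u_t\|_2$, so $\int|f'|\le2\|u_t\|_2\|u_t'\|_2\le2\Omega\int f$. By Eq.~(\ref{eq:sq}), $\Sigma(n)\succeq(1-2\Omega\tau_C)\,\nu\alpha^2N^-T_m$. Both claims follow.
\end{proof}

\subsection{Single-pole detectors}

\begin{proof}[Proof of Theorem~\ref{thm:rc}]
Let $L$ be the lower triangular matrix with $L_{k'k}=e^{-\gamma_D(k'-k)}$ for $k'\ge k$. Then $\det L=1$ and $\|L^{-1}\|\le2$. For $s\in(k-1,k]$, the vector $(h(k'-s))_{k'}$ is $e^{-\gamma_D(k-s)}$ times column $k$ of $L$. Thus $\beta=O(\alpha)$ and
\begin{equation}
\Sigma(n)=\nu\alpha^2\,L\,\mathrm{diag}(V_k)\,L^T,\qquad V_k=\sum_{s\in(k-1,k]}n_s\,e^{-2\gamma_D(k-s)} .
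\end{equation}
For the laser $V_k=N\psi(2\gamma_D)(1+o(1))$. Also $\cS_h(x)=\psi(2\gamma_D)\,|1-e^{-\gamma_D+2\pi\ii x}|^{-2}$, so $R_0=\frac12\log_2[2\pi e\,\nu\alpha^2N\psi(2\gamma_D)]$.

With $g_0=0$, the tap constrains the quantities
\begin{equation}
\Theta_k=n(g_k)-e^{-\gamma_C}n(g_{k-1})=\sum_{s\in(k-1,k]}n_s\,e^{-\gamma_C(k-s)} .
\end{equation}
By Eq.~(\ref{eq:DN}), $\Theta_k=N\psi(\gamma_C)(1+o(1))$ on $\cN_+$. Comparing the two sums term by term,
\begin{equation}\label{eq:V}
V_k\ge\Theta_k\min\{1,e^{\gamma_C-2\gamma_D}\}.
\end{equation}
So $\sigma^2$ is of order $\alpha^2N$, and Theorems~\ref{thm:main} and~\ref{thm:ext}(a) give the lower bound in Eq.~(\ref{eq:rc}).

For the upper bound, Eve sends one pulse per period. She uses the last time bin if $\gamma_C\ge2\gamma_D$ and the first otherwise. She chooses its photon number so that $\Theta_k$ is within $1$ of its value for $\bar n$. Then $D(n)=O(1)$, so $n\in\cN_-$, and Eq.~(\ref{eq:V}) is an equality up to a factor $1+o(1)$. Theorem~\ref{thm:ext}(b) completes Eq.~(\ref{eq:rc}).

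The function $\psi(x)$ is strictly decreasing and $e^x\psi(x)$ is strictly increasing, so the penalty is positive for $\gamma_C\ne2\gamma_D$. For $\gamma_C=2\gamma_D$ we have $V_k=\Theta_k$, and the general optimality argument applies.
\end{proof}

\subsection{Band-limited detectors}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Rapid decay of $h$ gives $\beta=O(\alpha)$. By Poisson summation, a band-limited Schwartz function $f$ satisfies $\sum_{s\in\delta_t\mathbb Z}\delta_tf(s)=\int f$ once $1/\delta_t$ exceeds its bandwidth. Also $u_t(s)^2\le\|t\|_2^2\sum_kh(k-s)^2$, so bins farther than $W/2$ from $[1,m]$ contribute $o(1)\|t\|_2^2$ to the sum for $f=u_t^2$. In operator norm, therefore,
\begin{equation}\label{eq:bar}
\Sigma(\bar n)=\nu\alpha^2N\big(T_m+o(1)\big).
\end{equation}

(i) Let $n\in\cN_+$. Poisson summation gives $\sum_{i\in\mathbb Z}g_i(s)=\hat g(0)/\tau_C>0$, and the terms with $i\tau_C$ within a fixed distance of $s$ supply at least half of this. For $s\in J$ those samples are tested, so $n$ has $O(N)$ photons in every unit interval. An untested sample is farther than $W$ from $J$, so for it both $n(g_i)$ and $\bar n(g_i)$ are $o(N)$. Together with Eq.~(\ref{eq:DN}), this gives
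\begin{equation}\label{eq:all}
\sup_{i\in\mathbb Z}|n(g_i)-\bar n(g_i)|=o(N).
\end{equation}

Choose a Schwartz function $\varphi$ with $\hat\varphi(x)\,\hat g(-x)=1$ for $|x|\le2B_D$. The spectrum of $f=u_t^2$ lies in this interval, and we claim that
\begin{equation}
f=\sum_{i\in\mathbb Z}\omega_i\,g_i,\qquad \omega_i=\tau_C\,(f*\varphi)(i\tau_C).
\end{equation}
Indeed, the transform of the right-hand side is $\hat g(-x)\sum_j(\hat f\hat\varphi)(x-j/\tau_C)$. The terms with $j\ne0$ vanish because $1/\tau_C\ge B_C+2B_D$, and the term $j=0$ is $\hat f$. Furthermore,
\begin{equation}
\sum_i|\omega_i|\le\tau_C\Big(\sup_y\sum_i|\varphi(i\tau_C-y)|\Big)\int f=O(\|t\|_2^2).
\end{equation}
Equation~(\ref{eq:all}) now yields $|n(f)-\bar n(f)|=o(N)\|t\|_2^2$. Hence Eq.~(\ref{eq:bar}) holds with $n$ in place of $\bar n$, uniformly on $\cN_+$. Since $T_m\succeq(\min\cS_h)\I$, we obtain $\Gamma(n)=m(R_0+o(1))$ with $\sigma^2$ of order $\alpha^2N$. This proves the rate and its optimality.

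(ii) Titchmarsh's theorem \cite{titchmarsh} states that the upper endpoints of the supports of compactly supported integrable functions add under convolution. The support of $H=\hat h*\hat h$, the transform of $h^2$, therefore reaches $2B_D$. By continuity there is $f_0\in(B_C,2B_D)$ with $H(f_0)\ne0$ and $2f_0\notin\mathbb Z$.

Let $\xi$ equal $1$ within distance $W/2$ of $[1,m]$, vanish outside $J$, and be linear in between. Consider the two patterns
\begin{equation}
n_s^\pm=N\delta_t\big[1\pm\tfrac12\,\xi(s)\cos(2\pi f_0s)\big],\qquad s\in J,
\end{equation}
rounded to integers. A pure cosine of frequency $f_0>B_C$ contributes nothing to any $n(g_i)$. The envelope has slope $O(1/W)$, so $D(n^\pm)=O(N/W+1/\delta_t)$ and both patterns lie in $\cN_-$. As in Eq.~(\ref{eq:bar}),
\begin{equation}
\Sigma(n^\pm)=\nu\alpha^2N\big(T_m\pm\tfrac12K+o(1)\big),\qquad t^TKt=\int\cos(2\pi f_0s)\,u_t(s)^2\,ds .
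\end{equation}
Here $-T_m\preceq K\preceq T_m$, so both covariances have smallest eigenvalue of order $\alpha^2N$. With $\tilde K=T_m^{-1/2}KT_m^{-1/2}$,
\begin{equation}
\sum_\pm\ln\frac{\det(T_m\pm K/2)}{\det T_m}=\ln\det\Big(\I-\frac{\tilde K^2}4\Big)
\le-\frac{\tr\tilde K^2}4\le-\frac{\sum_kK_{kk}^2}{4(\max\cS_h)^2}.
\end{equation}
The diagonal entries are $K_{kk}=\mathrm{Re}\,[e^{2\pi\ii f_0k}H(f_0)]$, so $\sum_kK_{kk}^2=\frac m2|H(f_0)|^2+O(1)$. For at least one sign, then,
\begin{equation}
\Gamma(n^\pm)\le m\big(R_0-c+o(1)\big),\qquad c=\frac{|H(f_0)|^2}{32\,(\max\cS_h)^2\ln2}.
\end{equation}
Theorem~\ref{thm:ext}(b) proves (ii).

(iii) Let $\tau_P$ be the largest multiple of $\delta_t$ strictly below $1/B_C$. Eve sends the pulse train
\begin{equation}
n_s=\big(1-\xi(s)\big)N\delta_t+\xi(s)\,N\tau_P\,1_{\{s\in\tau_P\mathbb Z\}},\qquad s\in J,
\end{equation}
rounded to integers. Since $1/\tau_P>B_C$, Poisson summation gives $\tau_P\sum_jg(y-j\tau_P)=\int g$ for every $y$. Again $D(n)=O(N/W+1/\delta_t)$, so $n\in\cN_-$.

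Each occupied bin adds a matrix of rank one to $\Sigma(n)$. Its rank is therefore at most $m/\tau_P+O(W/\delta_t)=(B_C+o(1))m$. Its norm is $O(\alpha^2N)$, because there are $O(N)$ photons per unit time. Theorem~\ref{thm:ext}(b) with $\sigma=1$ gives
\begin{equation}
\frac{l^*}m\le\tfrac12\big(B_C+o(1)\big)\log_2(\alpha^2N)+O(1).
\end{equation}
Since $R_0=\frac12\log_2(\alpha^2N)+O(1)\to\infty$, this proves (iii).
\end{proof}

\end{document}
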